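\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\RP{{\mathbb{RP}}}
\def\II{{\rm II}}
\def\hT{{\widehat T}}
\def\cC{{\cal C}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cV{{\cal V}}
\DeclareMathOperator{\Hess}{Hess}

\title{Conjugate directions and tight immersions of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract:} We classify the smooth substantial tight
immersions of closed $n$-manifolds in $\R^N$ for $n\geq 3$ and
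$N>\binom{n+1}{2}$. They are the projections of the Veronese embedding
of $\RP^n$ and certain convex tubes $\RP^{n-1}\times S^1$. This covers
the $n$ largest possible values of $N$, the largest of which was
treated by Little and Pohl in 1971.

\section{Introduction}\label{sec:intro}

Almost every height function of a smooth immersion $f:M\to\R^N$ of a
closed connected $n$-manifold is a Morse function. The immersion is
{\it tight} when these Morse functions have as few critical points as
a Morse function on $M$ can have, that is, when $f$ has minimal total
absolute curvature. This holds in particular if they are perfect over
some field. One always assumes that $f$ is {\it substantial}, i.e.
that $f(M)$ lies in no hyperplane. Tightness then bounds the
codimension, and one is led to the problem of determining the tight
immersions for which it is large. Tight curves are plane and convex.
For surfaces the answer was found by Kuiper in \cite{K2}:

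\begin{theorem}\label{thm:kuiper}
  A substantial tight immersion of a closed surface in $\R^N$ with
  $N\geq 5$ is projectively equivalent to the Veronese embedding of
  $\RP^2$ in $\R^5$.
\end{theorem}

In any dimension, the optimal bound on $N$ is due to Kuiper (see
\cite{K1}, \cite{K3}), and the case of equality to Little and Pohl
\cite{LP}:

\begin{theorem}\label{thm:LP}
  Let $f:M\to\R^N$ be a substantial tight immersion of a closed
  connected manifold of dimension $n\geq 2$, and set $N(n)=n(n+3)/2$.
  Then $N\leq N(n)$. If $N=N(n)$, then $f$ is projectively equivalent
  to the Veronese embedding of $\RP^n$.
\end{theorem}

For highly connected manifolds there is a smaller bound, whose
extremal case was completed by Niebergall and Thorbergsson \cite{NT}.
Without topological hypotheses on $M$ we know of no classification for
any $N<N(n)$, even for $3$-manifolds in $\R^8$. We give one for
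$N(n)-n<N\leq N(n)$.

Two kinds of immersions occur. We call $f$ {\it quadratic} if
$M=\RP^n$, up to diffeomorphism, and $f=(q_1/q_0,\dots,q_N/q_0)$,
where the $q_i$ are quadratic forms and $q_0$ is positive definite.
These are the immersed linear projections of the Veronese embedding.
Next, let
\[
\cV=\{x^2\mid x\in\R^n,\ |x|=1\}\subset S^2\R^n
\]
be the Veronese model of $\RP^{n-1}$. A {\it Veronese tube} is a
compact smooth submanifold of $\cV\times\R^2$, submersive over $\cV$,
with two properties: its fiber over $x^2$ is the boundary of a convex
body $K_x\subset\R^2$, and for each $\nu\in\R^2$ the support function
$\max_{y\in K_x}\langle\nu,y\rangle$ is a quadratic form in the unit
vector $x$. Our main result reads as follows:

\begin{theorem}\label{thm:class}
  Let $f:M\to\R^N$ be a substantial $C^\infty$ immersion of a closed
  connected manifold of dimension $n\geq 3$, with
  $N>\binom{n+1}{2}=N(n)-n$. Then $f$ is tight if and only if either:
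\begin{itemize}
\item[{\rm (a)}] $f$ is a quadratic immersion of $\RP^n$; or
\item[{\rm (b)}] $N=\binom{n+1}{2}+1$, $M\cong\RP^{n-1}\times S^1$,
  and $f$ is projectively equivalent to the embedding of a Veronese
  tube.
\end{itemize}
\end{theorem}

Recall that two tangent directions $v,w$ are {\it conjugate} if the
second fundamental form satisfies $\II(v,w)=0$. The complex conjugate
pairs at $z\in M$ form an algebraic set
\[
\cC_z=\{([v],[w])\mid \II_z(v,w)=0\}\subset
\P(T_zM\otimes\C)\times\P(T_zM\otimes\C),
\]
given by $N-n$ equations. Thus $\dim\cC_z\geq n-2$ if $N\leq 2n$,
while $\dim\cC_z\leq n-3$ for a general second fundamental form if
$N\geq 2n+1$ (we set $\dim\emptyset=-1$). All but the lowest value of
$N$ in Theorem \ref{thm:class} are covered by the next result, which
extends Theorem \ref{thm:kuiper} down to $N=2n+1$ in every dimension:

\begin{theorem}\label{thm:point}
  Let $f:M\to\R^N$ be a substantial tight $C^\infty$ immersion of a
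  closed connected manifold of dimension $n\geq 2$. If
  $\dim\cC_z\leq n-3$ at one point $z\in M$, then $f$ is a quadratic
  immersion of $\RP^n$.
\end{theorem}

As in \cite{LP} and \cite{NT}, we turn tightness into a condition on
third derivatives and then integrate it. Two new difficulties appear
when $N<N(n)$. First, the second fundamental form has moduli, so there
is no normal form to compute with. Second, an open part of $f(M)$ may
lie in the interior of the convex hull, where supporting hyperplanes
say nothing. We reach this part along curves on which a fixed
hyperplane is tangent. The second difficulty is genuine: Theorem
\ref{thm:LP} only needs the two-piece property, whereas Theorem
\ref{thm:class} is false under that hypothesis already for $N=N(n)-1$
(see Remark \ref{rem:tpp}).

There is a parallel in complex geometry, where Han \cite{Han} showed
that secant defective projective manifolds with $N\geq N(n)-n+2$ are
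projections of the Veronese variety. Our proofs use neither this
result nor Theorems \ref{thm:kuiper} and \ref{thm:LP}.

Section \ref{sec:prelim} collects the consequences of tightness that
we need. In Section \ref{sec:local} we check that the immersions in
Theorem \ref{thm:class} are tight, and we characterize quadratic
immersions locally. Theorem \ref{thm:point} is proved in Section
\ref{sec:point}, and Theorem \ref{thm:class} in Section
\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

Subsection \ref{ssec:convex} recalls Kuiper's results on minima of
height functions. Subsection \ref{ssec:dir} concerns their degenerate
critical points.

\subsection{Height functions and convex points}\label{ssec:convex}

Unless otherwise stated, $f:M\to\R^N$ is a substantial tight
$C^\infty$ immersion of a closed connected manifold of dimension
$n\geq 2$. Put $W=\R^{N+1}$, $F=(1,f):M\to W$ and $V=W^*$. We identify
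$h\in V$ with the function $h\circ F$.

For $z\in M$ write $T_z=T_zM$, let $\hT_z\subset W$ be the span of
$F(z)$ and $dF(T_z)$, and let $V_z\subset V$ be its annihilator. The
second derivatives of $F$ define
\[
\II_z:S^2T_z\to W/\hT_z,
\]
and $\Hess_zh=h\circ\II_z$ for $h\in V_z$. These notions make sense
for any local immersion in $\P(W)$ with a lift $F$ to $W$. Rescaling
$F$ only rescales $\II_z$.

Let $U\subset M$ be the set of {\it convex points}, those $z$ for
which some $h\in V_z$ has positive definite Hessian. It is open and
non-empty. The next lemma is due to Kuiper (cf. \cite[Ch.~1]{CR}). The
empty set counts as connected.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[{\rm (a)}] If $h,k\in V$ and $h\geq 0$ on $M$, then
  $\{h=0,\ k\leq 0\}$ is connected.
\item[{\rm (b)}] Let $z\in U$ and $h\in V_z$. If $\Hess_zh\geq 0$,
  then $h\geq 0$ on $M$. If $\Hess_zh>0$, then $h$ vanishes only at
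  $z$. In particular $f^{-1}(f(z))=\{z\}$.
\item[{\rm (c)}] For $z\in U$, the space $L_z=\ker\II_z\subset S^2T_z$
  has dimension $N(n)-N$ and contains no non-zero semidefinite tensor.
\end{enumerate}
\end{lemma}

\begin{proof}
  If a Morse function has two local minima, one of them can be
  cancelled against a critical point of index one \cite[\S 8]{M}. So a
  non-degenerate height function has a single local minimum, and its
  sublevel sets are connected. Any $k\in V$ is an increasing limit of
  non-degenerate elements of $V$, whence $\{k\leq 0\}$ is connected.
  This is the {\it two-piece property}. The set in (a) is the
  decreasing intersection of the compact connected sets
  $\{k+sh\leq 0\}$, $s>0$.

  If $\Hess_zh>0$, then $z$ is isolated in $\{h\leq 0\}$, so it is the
  only point of this set. The semidefinite case follows by a limit.
  Finally, if $\Hess_zh=0$ then $\pm h\geq 0$, so $h=0$. Hence $\II_z$
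  is onto, which gives $\dim L_z$. The last assertion holds because a
  definite form annihilates $L_z$.
\end{proof}

\subsection{Simple and regular directions}\label{ssec:dir}

\begin{definition}
  {\rm A non-zero vector $v\in T_z$ is {\it simple} if it spans the
    kernel of $\Hess_zh$ for some $h\in V_z$. It is {\it regular} if,
    in addition, $\II_z(v,\cdot)$ is injective.}
\end{definition}

Over the set where $\II_z(v,\cdot)$ is injective, the annihilators of
$\II_z(v,T_z)$ form a vector bundle. So the regular vectors form a
Zariski open subset of $T_z$, possibly empty.

We write $F_{vvv}\in W/\hT_z$ for the class of the third derivative of
$F$ along a curve with velocity $v$. Condition (\ref{eq:cubic}) below
depends neither on the curve nor on the lift $F$. It is a vanishing
condition on the refined third fundamental form of \cite{GH}, of the
kind obtained at convex points in \cite{LP} and \cite{NT}. We need it
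at all points.

\begin{lemma}\label{lem:fold}
  For every $z\in M$ and every simple $v\in T_z$,
\begin{equation}\label{eq:cubic}
F_{vvv}\in\II_z(v,T_z).
\end{equation}
\end{lemma}

\begin{proof}
  In the annihilator of $\II_z(v,T_z)$, the functions $h$ with
  $\ker\Hess_zh=\R v$ are dense. Suppose that $h(F_{vvv})\neq 0$ for
  one of them. Then $z$ is a birth-death critical point of $h$. Take a
  closed ball $B$ around $z$ containing no other critical point. For a
  suitable $k\in V$ with $dk(v)\neq 0$ and all small $\varepsilon>0$,
  the function $h+\varepsilon k$ has two non-degenerate critical
  points in $B$, and $h-\varepsilon k$ has none.

  Let $\chi$ be supported in the interior of $B$ and equal to $1$ near
  $z$. Choose $\varepsilon$ small, and then a Morse function $h'\in V$
  very close to $h+\varepsilon k$. The function
  $h'-2\varepsilon\chi k$ equals $h'$ outside $B$. It has no critical
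  point in $B$, since it is close to $h-\varepsilon k$ where $\chi=1$,
  and $dh$ is bounded away from zero on the rest of $B$. So it is a
  Morse function with fewer critical points than $h'$, against
  tightness.
\end{proof}

For a linear map $\beta:S^2E\to Q$ of complex vector spaces, let
$\cC(\beta)\subset\P(E)\times\P(E)$ be the set of pairs with
$\beta(v,w)=0$. The multiplication $\P(E)\times\P(E)\to\P(S^2E)$ is
finite. So $\cC(\beta)$ has the same dimension as the locus of tensors
of rank at most two in $\P(\ker\beta)$.

\begin{lemma}\label{lem:linear}
  Let $\dim E=m\geq 2$ and assume $\dim\cC(\beta)\leq m-3$. Then:
\begin{enumerate}
\item[{\rm (a)}] $\beta(v,\cdot)$ is injective for $v$ outside an
  algebraic set of codimension at least two;
\item[{\rm (b)}] the set
  $I=\{([v],h)\in\P(E)\times Q^*\mid h\circ\beta(v,\cdot)=0\}$ is
  irreducible, of dimension $\dim Q-1$, and it dominates $\P(E)$. For
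  a general point of $I$, the vector $v$ spans the kernel of
  $h\circ\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
  Put $c=\dim Q$. For $j\geq 1$, the locus in $\P(E)$ where
  $\beta(v,\cdot)$ has a $j$-dimensional kernel has dimension at most
  $m-2-j$. This gives (a). The part of $I$ over this locus has
  dimension at most $(m-2-j)+(c-m+j)=c-2$. But $I$ is defined by $m$
  equations, so its components have dimension at least $c-1$. Hence
  $I$ is the closure of a vector bundle of rank $c-m$ over an open
  subset of $\P(E)$. Its image in $Q^*$ is $\{\det(h\circ\beta)=0\}$,
  of dimension at least $c-1$. The fibers of this projection are the
  spaces $\P(\ker h\circ\beta)$, so the general one is a point.
\end{proof}

\section{Quadratic immersions and Veronese tubes}\label{sec:local}

We start with the easy implication in Theorem \ref{thm:class}.

\begin{example}\label{ex:tight}
  {\rm (i) The height functions of a quadratic immersion are quotients
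    $q/q_0$, whose critical points are the eigenlines of $q$ with
    respect to $q_0$. If there are finitely many, there are $n+1$.
    This is the sum of the $\Z_2$-Betti numbers of $\RP^n$, so the
    immersion is tight.

    (ii) A Veronese tube is diffeomorphic to $\RP^{n-1}\times S^1$,
    and its affine span has dimension $N(n-1)+2=\binom{n+1}{2}+1$. Let
    $S_\nu(x)$ be the support function of $K_x$, and consider a Morse
    height function $q(x)+\langle\nu,y\rangle$, so that $\nu\neq 0$.
    At a critical point, $y$ maximizes $\langle\pm\nu,\cdot\rangle$ on
    $K_x$. The non-negative function
    $S_{\pm\nu}(x)\mp\langle\nu,y\rangle$ has zero differential at
    every such maximizer. So a maximizer is critical exactly when $x$
    is critical for $q\pm S_{\pm\nu}$. As the critical set is finite,
    we get $n$ points for each sign. The total $2n$ is again the sum
    of the $\Z_2$-Betti numbers, so the tube is tight.

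    For instance, one may take $K_x=\sum_i\varphi_i(x)K_i$, where the
    $\varphi_i$ are positive definite forms and the $K_i$ are bounded
    by ovals of positive curvature.}
\end{example}

\begin{remark}\label{rem:tpp}
  {\rm The quadratic forms annihilating a tensor $P\in S^2\R^{n+1}$ of
    signature $(n,1)$ define a quadratic immersion in $\R^{N(n)-1}$.
    On the open set of points $x$ where $P$ is definite modulo $x$,
    every non-zero element of $V_x$ has indefinite Hessian. This
    persists under a $C^2$-small perturbation with compact support in
    that set. Such a perturbation creates no local minima of height
    functions, so it preserves the two-piece property. In general its
    image is not even analytic.}
\end{remark}

\subsection{A local characterization of quadratic immersions}

In this subsection $F$ is a lift of an arbitrary immersion of an open
subset of $\R^n$, $n\geq 2$, in a real projective space $\P(W)$, and
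$F_{vvv}$ is computed along straight lines. We say that $F$ is {\it
  quadratic near $z$} if, near $z$,
\[
F=\lambda\,G(X^2),
\]
where $\lambda$ is a function without zeros, $G:S^2\R^{n+1}\to W$ is
linear, and $X$ is a lift to $\R^{n+1}$ of a local diffeomorphism to
$\RP^n$. When $\II$ is injective, local characterizations of this
property are given in \cite{LP} and \cite{Sa}. As in the latter paper,
we work with a linear system of third order.

\begin{proposition}\label{prop:local}
  Assume that at each point $z$ there is a regular vector, and that
  $F_{vvv}=\II_z(v,w_z(v))$ for some quadratic map $w_z:T_z\to T_z$.
  Then $F$ is quadratic near each point.
\end{proposition}

\begin{proof}
  Since regular vectors are dense, $w_z$ is the unique solution of a
  linear system with smooth coefficients, so it is smooth in $z$. Let
  $\nabla$ be the torsion free connection whose geodesics satisfy
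  $\gamma''=-\frac13w(\gamma')$, and let $R$ be its curvature. By the
  chain rule $\nabla^3F(v,v,v)\in\hT$. The Ricci identity shows that
  $\nabla^3F$ is symmetric modulo $dF(T)$. Hence
\begin{equation}\label{eq:system}
\nabla^3F(a,b,c)=dF(A(a,b,c))+\alpha(a,b,c)F,
\end{equation}
where $\alpha$ is symmetric, $A$ is symmetric in $b,c$, and
\begin{equation}\label{eq:ricci3}
A(v,u,v)=A(u,v,v)+R(u,v)v.
\end{equation}
Differentiate (\ref{eq:system}) and use the Ricci identity
\[
\nabla^4F(u,v,v,v)-\nabla^4F(v,u,v,v)=-2\nabla^2F(v,R(u,v)v).
\]
The result is
\begin{equation}\label{eq:ricci4}
\nabla^2F(u,A(v,v,v))-\nabla^2F\big(v,A(u,v,v)-2R(u,v)v\big)
+dF(\Theta)\in\R F,
\end{equation}
where
\[
\Theta=(\nabla_uA)(v,v,v)-(\nabla_vA)(u,v,v)
+\alpha(v,v,v)u-\alpha(u,v,v)v.
\]

Let $v$ be regular, and apply to (\ref{eq:ricci4}) an element of $V_z$
whose Hessian has kernel $\R v$. As $u$ is arbitrary, we get
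$A(v,v,v)\in\R v$. By density $A(v,v,v)=-4P(v,v)v$ for a symmetric
tensor $P$. Now read (\ref{eq:ricci4}) modulo $\hT$. The injectivity
of $\II(v,\cdot)$ gives
\[
A(u,v,v)-2R(u,v)v=-4P(v,v)u,
\]
again for all $v$ by density. So the first two terms of
(\ref{eq:ricci4}) cancel, and $\Theta=0$. On the other hand,
polarizing $A(v,v,v)$ and using (\ref{eq:ricci3}), we have
\[
3A(u,v,v)+2R(u,v)v=-4P(v,v)u-8P(u,v)v.
\]
These two equations, together with the first Bianchi identity, yield
\begin{align*}
A(a,b,c)&=-2P(b,c)a-P(a,b)c-P(a,c)b,\\
R(a,b)c&=P(b,c)a-P(a,c)b.
\end{align*}
For independent $u,v$, the coefficients of $u$ and $v$ in $\Theta=0$
give
\[
\alpha(v,v,v)=-2(\nabla_vP)(v,v),\qquad
\alpha(u,v,v)=-4(\nabla_uP)(v,v)+2(\nabla_vP)(u,v).
\]
Comparing the second identity with the polarization of the first, we
find $(\nabla_uP)(v,v)=(\nabla_vP)(u,v)$. So $\nabla P$ is totally
symmetric and $\alpha=-2\nabla P$.

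The formula for $R$ and the symmetry of $P$ and $\nabla P$ say that
the connection
\[
\nabla'_a(s,b)=\big(a(s)-P(a,b),\ \nabla_ab+sa\big)
\]
on $\R\oplus T$ is flat. In a local parallel frame the section $(1,0)$
becomes a map $X$ to $\R^{n+1}$, such that $X$ and $dX(T)$ span
$\R^{n+1}$ and $\nabla^2X=-PX$. Then
\[
\nabla^2(X^2)(b,c)=2\,dX(b)\,dX(c)-2P(b,c)X^2,
\]
and one more derivative shows that $X^2$ also solves
(\ref{eq:system}). The derivatives of $X^2$ of order at most two at a
point form a basis of $S^2\R^{n+1}$. So there is a linear map $G$ such
that $F$ and $G(X^2)$ have the same $2$-jet at that point. Along any
curve, (\ref{eq:system}) is a linear ordinary differential equation
for the $2$-jet. Therefore $F=G(X^2)$.
\end{proof}

\begin{corollary}\label{cor:local}
  Assume that {\rm (\ref{eq:cubic})} holds for all simple vectors at
  all points, and that $\dim\cC_z\leq n-3$. Then there is a regular
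  vector at $z$, and $F$ is quadratic near $z$.
\end{corollary}

\begin{proof}
  The inequality holds near $z$ by semicontinuity. At each such point
  Lemma \ref{lem:linear} shows that a general real vector is regular.
  So (\ref{eq:cubic}) holds on a Zariski dense set, and hence for all
  complex $v$ with $\II(v,\cdot)$ injective. On this set
  $F_{vvv}=\II(v,w(v))$ for a unique regular map $w$, homogeneous of
  degree two. The complement has codimension at least two, so $w$ is
  a polynomial map. Now apply Proposition \ref{prop:local}.
\end{proof}

\section{Proof of Theorem \ref{thm:point}}\label{sec:point}

By Lemma \ref{lem:fold} and Corollary \ref{cor:local}, it is enough to
prove the following continuation result. Its weaker hypothesis on
$\cC_z$ will be used in Section \ref{sec:class}.

\begin{theorem}\label{thm:global}
  Suppose that $F$ is quadratic near $z_0\in M$, that there is a
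  regular vector at $z_0$, and that $\dim\cC_{z_0}\leq n-2$. Then $f$
  is a quadratic immersion of $\RP^n$.
\end{theorem}

\begin{proof}
  The argument has four steps.

\medskip

\noindent\emph{Set up}: Let $E=\R^{n+1}$, and let $G:S^2E\to W$ be
given by the hypothesis. Write $g$ for the rational map
$[x]\mapsto[G(x^2)]$, and $x_0\in\P(E)$ for the point corresponding to
$z_0$. For $h\in V$ let $h_G$ be the quadratic form $h(G(x^2))$. If
$G$ is injective on $x\cdot E$, then $g$ is an immersion at $x$, with
$\hT_x=G(x\cdot E)$. In this case $V_x$ consists of those $h$ with
$x\in\ker h_G$, and $\Hess_xh$ is a non-zero multiple of the form
induced by $h_G$ on $E/x$.

Call a line $\ell\subset\P(E)$, seen also as a plane in $E$, {\it
  regular} if $G$ is injective on $\ell\cdot E$ and $\ell=\ker h_G$
for some $h$. This is a Zariski open condition, and the regular vector
at $z_0$ gives such a line. The complex points lying on no regular
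complex line form an algebraic set $\Sigma$. It misses a line, so it
has codimension at least two. Hence the union
$O=\P(E)\setminus\Sigma$ of the real regular lines is open, dense and
connected. Any two points of $O$ are joined by regular lines to a
general third point.

A {\it lift} of $x\in O$ is a point $z\in M$ for which there is a
local diffeomorphism $\eta$ with $\eta(x)=z$ and $[F\circ\eta]=g$. The
number $d(x)$ of lifts is finite, and $d(x_0)\geq 1$.

\medskip

\noindent\emph{Step 1: $d$ is constant on $O$.}

It suffices to show that lifts can be continued along any path $x(s)$
in a regular line $\ell=\ker h_G$. Such a continuation is unique,
because $f$ is locally injective, and it exists on an open set of
parameters. So let $z(s)$ be a continuous lift for $s<1$, and put
$x=x(1)$. The limit set of $z(s)$ as $s\to 1$ is connected and lies in
a fiber of $f$. So it is a single point $z$. We must prove that $z$ is
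a lift of $x$.

By continuity, the germs of $f$ at $z$ and of $g$ at $x$ have the same
tangent space. As graphs over it, they agree on open sets accumulating
at the origin, so they have the same $2$-jet. Thus $h\in V_z$, the
kernel of $\Hess_zh$ is a line $\R v$, and $\II_z(v,v)\neq 0$.

Consider the vector bundle $\cN=\{(z',h')\mid h'\in V_{z'}\}$. Near
$(z,h)$, let $\cP\subset\cN$ be the set where $\det\Hess_{z'}h'=0$,
and let $v'$ span the kernel of the Hessian at a point of $\cP$. Up to
a non-zero factor, the derivative of the determinant in the direction
$k\in V_{z'}$ is $k(\II(v',v'))$. So $\cP$ is a smooth hypersurface,
transversal to the fibers of $\cN$. The kernel of the differential of
$\cN\to V$ at a point of $\cP$ is spanned by $(v',0)$. The derivative
of the determinant in this direction is a multiple of
$h'(F_{v'v'v'})$, which vanishes by Lemma \ref{lem:fold}. Therefore
the projection $\rho:\cP\to V$ has constant rank, and its fibers are
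curves.

Let $Y$ be the set of those $h'$ near $h$ for which $\ell'=\ker h'_G$
is still a plane. Since $G$ is injective on $S^2\ell$, it is a
submanifold, and $T_{h'}Y$ is the annihilator of $G(S^2\ell')$. Near
$(z(s),h)$ we can identify $\cP$ with
$\{(x',h')\mid h'\in Y,\ x'\in\ell'\}$, so there $\rho$ is a
submersion to $Y$. For $s$ close to $1$, the points $(z(s),h)$ and
$(z,h)$ lie on the same local fiber of $\rho$. By the constant rank
theorem, $\rho$ is also a submersion to $Y$ near $(z,h)$.

Differentiating $h'(F(z'))=0$ on $\cP$, we see that $T_{h'}Y$
annihilates $F(z')$. Hence
\[
F(z')=G(S)\quad\mbox{for a unique }S=S(z',h')\in S^2\ell'.
\]
The tensor $S$ is continuous on $\cP$, and $S(z,h)$ is a multiple of
$x^2$.

Suppose that $S(z',h')$ has rank two. The manifold of tensors of rank
two has tangent space $\ell'\cdot E$ at $S$, so $G$ is locally
injective on it. Keeping $z'$ fixed and moving $h'$ in $\cP$, we
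conclude that $S$, and with it $\ell'$, stays constant. So a family of
functions $h'$ of dimension $N-n-1$ lies in the annihilator of
$G(\ell'\cdot E)$. This annihilator has dimension $N-2n$, which is
absurd since $n\geq 2$.

So $S$ has rank one everywhere. That is, $f$ maps a neighborhood of
$z$ into the image under $g$ of a small neighborhood of $x$. Both
being immersions of $n$-manifolds, $z$ is a lift of $x$.

\medskip

\noindent\emph{Step 2: The form $q_0=1_G$ associated with the constant
  function $1$ is definite.}

By Step 1, $g(O)\subset f(M)$. So $q_0$ has no zeros on $O$, and
$|G(x^2)|\leq C|q_0(x)|$ for some constant $C$ and all $x$. As $O$ is
connected, we may assume $q_0\geq 0$. If $q_0(x)=0$ with $x\neq 0$,
the inequality at $x+\varepsilon u$ gives $G(xu)=0$ for all $u$. This
is impossible for $u\neq 0$ in a regular line. Hence $g$ is a smooth
map $\P(E)\to\R^N$.

\medskip

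\noindent\emph{Step 3: $d=1$.}

Reduction modulo $x_0$ embeds $\ker G$ linearly in $\ker\II_{z_0}$,
and does not increase ranks. So
$\dim\cC(G)\leq\dim\cC_{z_0}\leq n-2$, and Lemma \ref{lem:linear}
applies to $G$ with $m=n+1$. It shows that those $h\in V$ for which
$\ker h_G$ has dimension at least two, or meets $\Sigma$, form a set
of dimension at most $N-1$.

The convex cone $\{h\in V\mid h_G\geq 0\}$ contains $1$ in its
interior and does not contain $-1$. So its boundary has dimension $N$.
We can therefore find $h$ such that $h_G\geq 0$ and $\ker h_G$ is a
single point $x_1\in O$. At any lift of $x_1$, the function $h$
vanishes with positive definite Hessian. By Lemma
\ref{lem:convex}(b), $d(x_1)=1$.

\medskip

\noindent\emph{Step 4: Extension across $\Sigma$.}

The lifts now define a local diffeomorphism $\eta:O\to M$ with
$f\circ\eta=g$. Let $x\in\P(E)$. The preimage under $f$ of a small
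neighborhood of $g(x)$ lies in finitely many disjoint charts, each
with $n$ linear functions of $f$ as coordinates. A small ball around
$x$ meets $O$ in a connected set, which $\eta$ maps into one of these
charts. There $\eta$ is given by the same linear functions of $g$. So
$\eta$ extends smoothly to $\P(E)$.

Let $\mu$ be the Jacobian determinant of $\eta$ in this chart and in
affine coordinates at $x$. It is a rational function, regular at $x$,
and every $n\times n$ minor of $dg$ is $\mu$ times a smooth function.
So $\mu$ divides these minors as formal power series, and hence in the
algebraic local ring at $x$, by faithful flatness of the completion.
If $\mu(x)=0$, then $dg$ drops rank along a complex hypersurface.
This hypersurface would be contained in $\Sigma$, a contradiction.

So $\eta:\P(E)\to M$ is a covering. It has degree one, because
$h\circ\eta=h_G/q_0$ vanishes only at $x_1$.
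\end{proof}

\begin{corollary}\label{cor:rigid}
  Let $2n+1\leq N\leq N(n)$. Every tight immersion which is
  sufficiently $C^2$-close to a general quadratic immersion
  $\RP^n\to\R^N$ is quadratic.
\end{corollary}

\begin{proof}
  At a given point, the second fundamental form of a general quadratic
  immersion consists of $N-n$ general symmetric bilinear forms. Such
  forms have no base points on $\P^{n-1}\times\P^{n-1}$, so $\cC_z$ is
  empty or has dimension $2n-2-(N-n)\leq n-3$. This bound is stable
  under $C^2$-small perturbations.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

In view of Example \ref{ex:tight}, we assume from now on that
$n\geq 3$, that $N>N(n)-n$, and that $f$ is tight and not quadratic.
We first determine the second fundamental form at convex points. Then
we show that $U$ is foliated by Veronese manifolds, and we recover the
whole of $M$ from one leaf.

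\begin{lemma}\label{lem:split}
  We have $N=\binom{n+1}{2}+1$. For each $z\in U$ there is a splitting
  $T_z=D_z\oplus B_z$, with $\dim B_z=1$, such that $L_z=B_z\cdot D_z$.
\end{lemma}

\begin{proof}
  By Theorem \ref{thm:point} and Lemma \ref{lem:convex}(c),
\[
n-2\leq\dim\cC_z\leq\dim L_z-1=N(n)-N-1\leq n-2.
\]
So $\dim L_z=n-1$ and all elements of $L_z$ have rank at most two. The
non-zero ones are indefinite, hence products of two independent real
vectors.

Fix $0\neq ab\in L_z$ and put $\Pi=\langle a,b\rangle$. Let
$cd\in L_z\setminus S^2\Pi$. Since $ab+\varepsilon cd$ has rank at
most two for all $\varepsilon$, one factor, say $c$, lies in $\Pi$.
The vanishing of the determinant of $ab+cd$ on $\Pi\oplus\R d$ then
says that $c$ is a multiple of $a$ or of $b$. Thus $L_z$ lies in the
union of the subspaces $a\cdot T_z$, $b\cdot T_z$ and $S^2\Pi$, and so
in one of them. In the first two cases we get the required splitting,
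because $L_z$ contains no squares.

In the third case, the absence of semidefinite elements forces $n=3$,
and $L_z$ is the annihilator in $S^2\Pi$ of a definite form. Let us
exclude this. The two possible types of $L_z$ are closed and mutually
exclusive conditions, so this one would hold on an open set. At each
of its points, in suitable bases,
\[
\II(v,w)=(v_1w_1+v_2w_2,\ v_1w_3+v_3w_1,\ v_2w_3+v_3w_2,\ v_3w_3).
\]
The vector $(0,0,1)$ is regular. So, by Lemma \ref{lem:fold},
\[
F_{vvv}=(c_0,c_1,c_2,c_3)=\II(v,w(v)),
\]
where the $c_i$ are cubic forms and $w$ is a rational map.

A non-zero $v$ with $v_3=0$ is simple, since it spans the kernel of
the form $u\mapsto(v_1u_2-v_2u_1)u_3$. So, on the plane $v_3=0$, Lemma
\ref{lem:fold} shows that $c_3=0$ and that $(c_1,c_2)$ is parallel to
$(v_1,v_2)$. Hence $w_3=c_3/v_3$ is a polynomial, and so is
\[
r=v_3(w_1,w_2)=(c_1,c_2)-w_3(v_1,v_2).
\]
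On that plane $r$ is parallel to $(v_1,v_2)$. It is also orthogonal to
$(v_1,v_2)$, because $v_1r_1+v_2r_2=v_3c_0$. So $v_3$ divides $r$, and
$w$ is a quadratic map. By Proposition \ref{prop:local} and Theorem
\ref{thm:global}, $f$ is quadratic, contrary to our assumption.
\end{proof}

Since $L_z$ varies smoothly, $D$ and $B$ are smooth distributions on
$U$. Note that
\begin{equation}\label{eq:sum}
\II_z:S^2D_z\oplus S^2B_z\to W/\hT_z
\quad\mbox{is an isomorphism.}
\end{equation}
In particular, all non-zero vectors of $D$ and of $B$ are simple. In
the rest of the paper $E=\R^n$.

\begin{lemma}\label{lem:model}
  Near each point of $U$ there are coordinates $(x,t)$, with $x$ in an
  open subset of $\P(E)$, such that $D=\ker dt$, $B=\R\,\partial_t$,
  and $F$ is a positive multiple of $G_t(x^2)$. Here
  $G_t:S^2E\to W$ is linear and injective, and
\[
\partial_tG_t(x^2)=\varphi_t(x)\,p(t),
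\]
where $\varphi_t$ is a quadratic form, positive on the chart. The
vectors $p(t)$ and $p'(t)$ span a fixed plane $\Lambda$, and
$W=G_t(S^2E)\oplus\Lambda$.
\end{lemma}

\begin{proof}
  Let $b$ be a vector field spanning $B$. Since $\II(D,B)=0$, there is
  an endomorphism $S$ of $D$ with $u(bF)\equiv dF(Su)$ modulo
  $\langle F,bF\rangle$ for all sections $u$ of $D$. Differentiating
  and antisymmetrizing, we get
\[
\II(u_1,Su_2)-\II(u_2,Su_1)=\II([u_1,u_2],b).
\]
Both sides vanish by (\ref{eq:sum}). So $D$ is integrable, and
$u_1\cdot Su_2=u_2\cdot Su_1$. As $\dim D\geq 2$, it follows that $S$
is a scalar $s$.

Put $\tilde p=bF-sF$. Then $u(\tilde p)=\beta(u)\tilde p+\gamma(u)F$
for some $1$-forms $\beta,\gamma$ on $D$. Antisymmetrizing again, now
modulo $\langle F,\tilde p\rangle$, we get
$\gamma(u_2)u_1=\gamma(u_1)u_2$. So $\gamma=0$, and $[\tilde p]$ is
constant on the leaves of $D$. In coordinates $(x,t)$ adapted to $D$
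and $B$, and after rescaling $F$, we thus have
\[
F_t=\varphi(x,t)\,p(t),\qquad\varphi>0.
\]
Note that $p'\notin\hT$, because $\II(b,b)\neq 0$.

Lemma \ref{lem:fold} for $v=\partial_t$ gives
$p''\equiv aF+dF(w)$ modulo $\langle p,p'\rangle$, with $w\in D$.
Differentiate along $u\in D$. By (\ref{eq:sum}) we first get
$\II(u,w)=0$, so $w=0$, and then $a=0$. Hence
$\Lambda=\langle p,p'\rangle$ is constant.

The class of $F$ in $W/\Lambda$ does not depend on $t$. It defines an
immersion of an $(n-1)$-manifold in $\P(W/\Lambda)$ whose second
fundamental form is an isomorphism, and which satisfies
(\ref{eq:cubic}) for all vectors. We apply Corollary \ref{cor:local}
to it. After changing the coordinate $x$ and rescaling by a function
of $x$, this class is $\overline G(x^2)$, where
$\overline G:S^2E\to W/\Lambda$ is an isomorphism.

Finally, $p$ and the $x$-derivatives of $F$ of order at most two span
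a hyperplane of $W$. It contains the third $x$-derivatives, by Lemma
\ref{lem:fold} and polarization. So it depends only on $t$. Write it
as $\ker h_t$ with $h_t(p')=1$. Differentiating $h_t(F)=h_t(p)=0$, we
get $h_t'(F)=0$ and $h_t'(p)=-1$. So the leaf with parameter $t$ lies
in $\ker h_t\cap\ker h_t'$, which is a complement of $\Lambda$. Let
$G_t$ be the lift of $\overline G$ to this complement. Then
$F=G_t(x^2)$, and it follows that $\varphi$ is quadratic in $x$.
\end{proof}

The plane $\Lambda$ is the intersection of the spans of two distinct
integral curves of $B$ in the chart. A Veronese manifold is determined
by any open piece of it. So $\Lambda$ and the Veronese manifold
$\{[\overline G(x^2)]\}\subset\P(W/\Lambda)$ are locally constant on
$U$. In the same way, the Veronese manifold $\{[G_t(x^2)]\}$ and the
lines $\R p=\Lambda\cap\hT$ and $\R h_t$ are constant along each leaf
of $D$.

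\begin{lemma}\label{lem:leaf}
  Let $\cL$ be a leaf of $D$ in $U$, and let $G=G_t$, $p=p(t)$ and
  $h=h_t$ be taken from a chart at one of its points. Then $h\geq 0$
  on $M$, $h=0$ on $\cL$, and $f$ maps $\cL$ diffeomorphically onto
  the whole Veronese manifold $\{[G(x^2)]\mid x\in\P(E)\}$.
\end{lemma}

\begin{proof}
  Along $\cL$ we have $F=\lambda G(x^2)$ with $|x|=1$, and
  $\hT=G(x\cdot E)\oplus\R p$. The function $\lambda$ lies between two
  positive constants, because $G$ is injective and $M$ is compact. Let
  $q_x\in V$ vanish on $\Lambda$ and satisfy
\[
q_x(G(\xi^2))=|\xi|^2-\langle\xi,x\rangle^2 .
\]
Let $u$ be a tangent vector with $dF(u)\equiv 2G(x\xi)+ap$ modulo $F$,
where $\xi\perp x$. Lemma \ref{lem:model} gives
\[
\Hess q_x(u,u)=\frac{2|\xi|^2}{\lambda},\qquad
\Hess h(u,u)=\frac{a^2}{\lambda\,\varphi(x)}.
\]
Here $\varphi$ has no zeros, and in each chart along $\cL$ it is a
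quadratic form in $x$. As $\cL$ is connected, $\varphi$ is a single
quadratic form, so it is positive and bounded on $\cL$. In particular
$h\geq 0$, by Lemma \ref{lem:convex}(b).

The Hessians of the functions $h+q_x$ are therefore uniformly positive
definite along $\cL$. So any limit $z$ of points $z_k\in\cL$ lies in
$U$. By continuity $\Hess_zh$ is positive on $B_z$. Hence, in a chart
around $z$, the non-negative function $h$ has at most one zero on each
$t$-curve. It follows that the $z_k$ eventually lie in the plaque
through $z$. Thus $\cL$ is compact, and it covers the Veronese
manifold. The covering is injective by Lemma \ref{lem:convex}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
  Fix a leaf $\cL$ and identify $W$ with $S^2E\oplus\Lambda$ by means
  of $G$. The elements of $V$ vanishing on $\Lambda$ are then the
  quadratic forms on $E$. A positive semidefinite form with $x$ in its
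  kernel has positive semidefinite Hessian at the point of $\cL$ over
  $x$. By Lemma \ref{lem:convex}(b) it is non-negative on $M$. Taking
  sums, so are all positive semidefinite forms. If the form $|\xi|^2$
  vanished at $z\in M$, then all of them would vanish there together
  with their differentials. This would give $\hT_z\subset\Lambda$,
  which is absurd.

  We may thus divide $F$ by this function, which amounts to a
  projective transformation. Now $f=(\pi,y)$, where $\pi$ takes values
  in the positive semidefinite tensors of trace one, and $y$ in
  $\Lambda=\R^2$. For a unit vector $x$ put
\[
Z_x=\pi^{-1}(x^2)=\{q_x=0\}.
\]
This set is connected by Lemma \ref{lem:convex}(a). It contains an
integral curve of $B$, so $f(Z_x)$ does not lie in a line.

Let $\Omega$ be the open set of points near which $\pi$ is a
submersion to $\cV$. It contains $\cL$. Let $J_x$ be the component of
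the curve $Z_x\cap\Omega$ that meets $\cL$. Finally, let $\cH$ be the
set of non-negative functions
\[
h=S(\pi)-\langle\nu,y\rangle,\qquad S\mbox{ linear},\quad |\nu|=1,
\]
which have a zero on every $Z_x$. For such a function
$S(x^2)=\max_{Z_x}\langle\nu,y\rangle$, so $\cH$ is compact.

\medskip

\noindent\emph{Step 1: Every point of $J_x$ is a zero of some element
  of $\cH$.}

Let $z\in\Omega$ be a point where the fiber of $\pi$ has non-zero
curvature, and let $b$ be tangent to that fiber. Since
$df(T_z)\cap\Lambda=\R\,df(b)$, we have $\II(b,b)\neq 0$. The Hessians
of the quadratic forms on $E$ lying in $V_z$ are all the forms on
$T_z$ with $b$ in their kernel. These two facts show that $z\in U$ and
that $B_z\cdot D_z\subset b\cdot T_z$. So $B_z=\R b$.

Near $z$, the integral curves of $B$ are therefore the fibers of
$\pi$. So the plane attached to $z$ by Lemma \ref{lem:model} is
$\Lambda$, and the Veronese manifold in $\P(W/\Lambda)$ is $\cV$. By
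Lemma \ref{lem:leaf}, the leaf through $z$ meets all fibers over
$\cV$. Its function $h$ does not vanish on $\Lambda$, so a positive
multiple of it lies in $\cH$.

By compactness of $\cH$, the claim holds on the closure in $J_x$ of
the set of points of non-zero curvature. This set is non-empty, as it
contains $J_x\cap\cL$. Any other point of $J_x$ lies on a straight
segment with an endpoint in that closure. An element of $\cH$
vanishing at the endpoint has zero differential there, so it vanishes
on the segment.

\medskip

\noindent\emph{Step 2: If $Z_x$ meets an open set in a non-empty
  subset of a smooth arc $\gamma$ of that open set, then
  $\gamma\subset Z_x$.}

Otherwise some $e\in Z_x$ is an endpoint of a component of
$\gamma\setminus Z_x$. Let $\tau\in\R^N$ be the tangent vector of
$f(\gamma)$ at $e$, pointing into that component. For every linear
form $k$ with $k(\tau)>0$, the point $e$ is a strict local maximum of
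$k$ on $Z_x$. By Lemma \ref{lem:convex}(a) it is the global maximum.
So $f(Z_x)$ lies in the line $f(e)+\R\tau$, a contradiction.

\medskip

\noindent\emph{Step 3: $J_x$ is closed in $M$.}

At a point of $J_x$, the function $h\in\cH$ of Step 1 shows that
\[
df(T)=\{(\xi,\upsilon)\in T_{x^2}\cV\times\R^2\mid
S(\xi)=\langle\nu,\upsilon\rangle\}.
\]
By compactness of $\cH$, the same description holds at any point $z$
in the closure of $J_x$. So $d\pi_z$ maps onto $T_{x^2}\cV$. Along
$J_x$, and hence at $z$, the Hessian of $q_x$ is the pull-back by
$d\pi$ of a fixed definite form. So it has rank $n-1$.

Choose coordinates $(u,s)\in\R^{n-1}\times\R$ at $z$ such that this
Hessian is definite in $u$. By the implicit function theorem, in a
small box and for $x'$ near $x$, the equation $\partial_uq_{x'}=0$
defines an arc $s\mapsto\gamma(x',s)$, smooth in $(x',s)$. This arc
contains the part of $Z_{x'}$ in the box. That part is non-empty for
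$x'$ near $x$, because the box meets $J_x\subset\Omega$. By Step 2,
$\pi(\gamma(x',s))=x'^2$ for all $s$. It follows that $\gamma$ is a
local diffeomorphism and that $z\in\Omega$. Hence $z\in J_x$.

\medskip

\noindent\emph{Step 4: $f(M)$ is a Veronese tube.}

Now $J_x$ is open and closed in $Z_x$, so $Z_x=J_x$. Hence
$\Omega=\pi^{-1}(\cV)$ is open and closed, and $\pi:M\to\cV$ is a
circle bundle. Let $K_x$ be the convex hull of $y(Z_x)$. By Step 1,
$y$ immerses the circle $Z_x$ in the boundary of $K_x$. This covering
has degree one, by Lemma \ref{lem:convex}(b) at the point
$Z_x\cap\cL$. So $f$ is an embedding.

Every unit vector $\nu$ is the outer normal of the smooth curve
$\partial K_x$ at some point. The element of $\cH$ vanishing at that
point has the form $S(\pi)-\langle\nu,y\rangle$. So the support
function of $K_{x'}$ in the direction $\nu$ is the quadratic form
$S(x'^2)$, as required.
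\end{proof}

For $n=3$ the range of Theorem \ref{thm:class} is $N\geq 2n+1$. So we
obtain the full three-dimensional counterpart of Theorem
\ref{thm:kuiper}:

\begin{corollary}
  Let $f:M\to\R^N$ be a substantial tight $C^\infty$ immersion of a
  closed connected $3$-manifold, with $N\geq 7$. Then either:
\begin{enumerate}
\item[{\rm (a)}] $N\leq 9$ and $f$ is a quadratic immersion of
  $\RP^3$; or
\item[{\rm (b)}] $N=7$ and $f$ is projectively equivalent to the
  embedding of a Veronese tube $\RP^2\times S^1$.
\end{enumerate}
\end{corollary}

For every other $3$-manifold, then, $N\leq 6$. The product of three
plane convex curves attains this bound.

\begin{thebibliography}{99}

\bibitem[CR]{CR} T.E. Cecil and P.J. Ryan, \emph{Tight and taut
    immersions of manifolds}. Research Notes in Mathematics 107
  (Pitman, Boston, 1985).

\bibitem[GH]{GH} P. Griffiths and J. Harris, `Algebraic geometry and
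  local differential geometry', \emph{Ann. Sci. \'Ecole Norm. Sup. (4)
  }12 (1979) 355--452.

\bibitem[H]{Han} K. Han, `Classification of secant defective manifolds
  near the extremal case', \emph{Proc. Amer. Math. Soc. }142 (2014)
  39--46; arXiv:1108.4264.

\bibitem[K1]{K1} N.H. Kuiper, `Immersions with minimal total absolute
  curvature', \emph{Colloque de G\'eom\'etrie Diff\'erentielle
    Globale} (Bruxelles, 1958) 75--88.

\bibitem[K2]{K2} N.H. Kuiper, `On convex maps', \emph{Nieuw Arch.
    Wisk. }10 (1962) 147--164.

\bibitem[K3]{K3} N.H. Kuiper, `Minimal total absolute curvature for
  immersions', \emph{Invent. Math. }10 (1970) 209--238.

\bibitem[LP]{LP} J.A. Little and W.F. Pohl, `On tight immersions of
  maximal codimension', \emph{Invent. Math. }13 (1971) 179--204.

\bibitem[M]{M} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}
  (Princeton University Press, Princeton, 1965).

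\bibitem[NT]{NT} R. Niebergall and G. Thorbergsson, `Tight immersions
  and local differential geometry', arXiv:dg-ga/9702007.

\bibitem[S]{Sa} T. Sasaki, `On the Veronese embedding and related
  system of differential equations', Global differential geometry and
  global analysis (Berlin, 1990), 210--247, \emph{Lecture Notes in
    Math. }1481 (Springer, Berlin, 1991).

\end{thebibliography}
\end{document}
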